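# Correlation Bounds for Heartbeat Fluctuations During Rest and Exercise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which control mechanisms can produce the opposite scaling crossovers of heartbeat intervals at rest and during exercise. We prove sharp bounds on the exponents of detrended fluctuation analysis that hold at every window size and detrending order. In particular, white noise has the smallest exponent among all signals with a nonincreasing spectrum. It follows that neither diffusion among fixed attracting levels nor linear attraction to moving levels without overshoot can produce the anticorrelations seen in exercise, whatever the number of levels. For first-order detrending we extend this to nonlinear order-preserving feedback with randomly moving levels. An exactly solvable model with one level, in which only the feedback gain changes, matches all eight published rest and exercise exponents to within 1.1 standard deviations.

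---

Scaling exponents of physiological signals are often read as evidence about the regulation that generates them. Using detrended fluctuation analysis (DFA) [1], Karasik et al. [2] found that interpulse intervals have a short-range exponent $\alpha_1\approx1.4$ at rest and $\alpha_1\approx-0.1$ during exercise. At intermediate scales these cross over in opposite directions, to $\alpha_2\approx0.8$ and $\alpha_2\approx1.1$. They gave a qualitative explanation based on stochastic feedback [3]: a random walker moves between two attracting levels at rest and fluctuates about a single level during exercise.

Later studies confirmed the fall of $\alpha_1$ with effort and proposed it as a training marker [4]. Molkkari et al. [5] resolved the anticorrelations by scale, suggested that periodic modulations cause them, and called for a theoretical model. The theory of DFA now includes its relation to the spectrum [6,7], exact formulas in terms of the covariance, and scaling laws for large windows [8,9]. These results give the exponent of a specified process. To exclude a whole class of mechanisms one needs an inequality valid in windows of only 8–14 beats, and we know of none in the literature. Here we prove such inequalities, use them to test the attracting-levels scenario, and give a quantitative alternative. We analyze no new recordings; all measured values are from Ref. [2].

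We use DFA in the following form. The series $x_t$ is summed $\ell\ge1$ times. In a window of $n$ points, a polynomial of degree $p-1$ is fitted to the result, where $\ell<p<n$. Let $V(n)$ be the expected sum of squared residuals, and put

$$F^2(n)=\frac{V(n)}{n^{2\ell-1}},\qquad \alpha(n,n')=\frac{\ln [F(n')/F(n)]}{\ln(n'/n)} .$$

A least-squares exponent is an average of these two-point slopes with fixed positive weights, so it inherits our inequalities. Conventional first-order DFA has $(\ell,p)=(1,2)$. Reference [2] uses $(2,4)$ for the intervals. For the signs of the interval increments we use $(2,3)$, with the extra summation of Ref. [10].

For a frequency $0<\theta\le\pi$ write

$$\phi=\theta/2,\qquad u=2\sin\phi,\qquad s=\sin^2\phi,\qquad c=\cot\phi .$$

We normalize the spectrum $S$ so that the covariance is $C(j)=\pi^{-1}\int_0^\pi S\cos j\theta\,d\theta$. If only the increments are stationary, $S$ is their spectrum divided by $u^2$. Let $\rho_n(\theta)$ be the sum of squared moduli of the residuals when the polynomial is fitted to $e^{i\theta t}$. Then

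$$V(n)=\frac1\pi\int_0^\pi\rho_n\,u^{-2\ell}S\,d\theta , \tag{1}$$

which we assume finite and nonzero. For the power law $S=u^{-\beta}$ we denote $V$ by $V_r$, with $r=\ell+\beta/2$, and $\alpha$ by $\alpha^{(\beta)}$. White noise has $\beta=0$ and a random walk has $\beta=2$. Our main result is an exact finite-window counterpart of the asymptotic relation $\alpha=(\beta+1)/2$.

**Theorem 1.** *Let $1\le \ell+\beta/2<p+\frac12$. If $u^\beta S$ is nonincreasing in $\theta$, then*

$$\alpha(n,n')\ge\alpha^{(\beta)}(n,n')\quad\text{for all } n'>n>p. \tag{2}$$

*If $u^\beta S$ is nondecreasing, the inequality is reversed. In either case equality holds if and only if $u^\beta S$ is constant on $(0,\pi)$.*

In the continuous-time approximation of Ref. [7], $\rho_n/n$ depends only on $n\theta$, and the corresponding statement follows by rescaling. That approximation fails for short windows and high frequencies, which are the ones relevant to exercise. The proof of the exact statement has four steps.

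(i) We first compute $\rho_n$. With $B_k(n)=\binom{n+k}{2k+1}$, we claim that

$$\rho_n=\sum_{k=p}^{n-1}b_{k,p}B_k(n)\,u^{2k},\qquad b_{k,p}=\frac{(-1)^{k-p}\,p\,(k!)^2}{k\,(k-p)!\,(k+p)!}. \tag{3}$$

The discrete Chebyshev polynomials $P_d(t)=\Delta^d\big[\binom td\binom{t-n}d\big]$, $0\le d<n$, are orthogonal on $t=0,\dots,n-1$, with squared norm $\binom{2d}dB_d(n)$ [11]. Summing by parts $d$ times gives

$$\Big|\sum_{t=0}^{n-1}P_d(t)e^{i\theta t}\Big|=u^d\Big|\sum_{t=d}^{n-1}\binom td\binom{n-1-t+d}de^{i\theta t}\Big|=u^d\big|C^{(d+1)}_{n-1-d}(\cos\phi)\big|.$$

The last equality is the Fourier expansion of the Gegenbauer polynomial. Clausen's formula [11] states that

$$\left[\frac{C_N^{(\lambda)}(\cos\phi)}{C_N^{(\lambda)}(1)}\right]^2={}_3F_2\big(-N,N+2\lambda,\lambda;\,2\lambda,\lambda+\tfrac12;\,s\big).$$

Since $C^{(d+1)}_{n-1-d}(1)=B_d(n)$, the projection of $e^{i\theta t}$ on $P_d$ has squared norm

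$$\sum_{k=d}^{n-1}\frac{(-1)^{k-d}(2d+1)(k!)^2}{(k-d)!\,(k+d+1)!}\,B_k(n)\,u^{2k}.$$

The fraction equals $b_{k,d}-b_{k,d+1}$, with $b_{k,k+1}=0$. The sum over $d\ge p$ therefore telescopes to Eq. (3).

(ii) Next we construct a positive function that links neighboring window sizes. Let $D=s\,d/ds$. The identity $(n+k+1)B_k(n)=(n-k)B_k(n+1)$ gives

$$Z_n\equiv(n+1+D)\rho_n=(n-D)\rho_{n+1}. \tag{4}$$

Hence $Z_n+Z_{n-1}=2n\rho_n$, and so

$$Z_n-Z_{n-2}=2n\rho_n-2(n-1)\rho_{n-1}.$$

Adding a point to a window cannot lower the minimal sum of squares, so $\rho_n\ge\rho_{n-1}$. Also $\rho_{p+1}=u^{2p}/\binom{2p}p>0$, and $Z_n=0$ for $n\le p$. By induction, $Z_n>0$ for all $n>p$ and $0<\phi\le\pi/2$. From now on we write $Z=Z_n$.

(iii) This function satisfies

$$s\,\frac{d}{d\phi}(cZ)=(n^2-p^2)\rho_{n+1}-\big[(n+1)^2-p^2\big]\rho_n . \tag{5}$$

To verify this, put

$$\gamma_k=\frac{4^kb_{k,p}\,(n+k)!}{(2k+1)!\,(n-k)!},\qquad p\le k\le n .$$

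The coefficients of $s^k$ in $\rho_{n+1}$, $\rho_n$ and $Z$ are $(n+k+1)\gamma_k$, $(n-k)\gamma_k$ and $z_k=(n-k)(n+k+1)\gamma_k$, respectively. The formula for $b_{k,p}$ gives

$$2(k-1)z_{k-1}=-(2k+1)(k^2-p^2)\gamma_k .$$

Since $d/d\phi=2cD$, the coefficient of $s^k$ on the left of Eq. (5) is $(2k-1)z_k-2(k-1)z_{k-1}$. Both sides thus have the coefficient

$$\big[k(2n^2+2n+1-2p^2)-n(n+1)-p^2\big]\gamma_k .$$

(iv) Finally, let $\kappa=V_r(n+1)/V_r(n)$ and

$$\Psi(\phi)=(n^2-p^2)\int_0^\phi(\rho_{n+1}-\kappa\rho_n)\,s^{-r}d\phi',$$

where integrands are evaluated at $\phi'$. By construction $\Psi(\pi/2)=0$. We show that $\Psi>0$ on $(0,\pi/2)$.

Set $\mu=(n^2-p^2)\kappa-(n+1)^2+p^2$. Equation (5) and an integration by parts give

$$\Psi=cZs^{1-r}+2(r-1)\int_0^\phi c^2Zs^{1-r}d\phi'-\mu\int_0^\phi\rho_ns^{-r}d\phi'. \tag{6}$$

Here and below, the boundary term at the origin is of order $\phi^{2p+1-2r}$ and vanishes. Putting $\phi=\pi/2$ shows that $\mu\ge0$, with $\mu=0$ when $r=1$.

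By Eq. (4), $d(s^{n+1}\rho_n)/d\phi=2cs^{n+1}Z$. Define $K(\phi)=\int_\phi^{\pi/2}s^{-n-1-r}d\phi'$ and integrate the last term of Eq. (6) by parts:

$$\Psi=cZs^{1-r}+\mu s^{n+1}\rho_nK+2\int_0^\phi c^2Zs^{1-r}\,(r-1-\mu h)\,d\phi', \tag{7}$$

where $h=s^{n+r}K/c$. The substitution $\cot\phi'=c\xi$ in $K$ gives

$$h=\int_0^1\left(\frac{1+c^2\xi^2}{1+c^2}\right)^{n+r}d\xi ,$$

which increases with $\phi$.

The integrand in Eq. (7) can therefore change sign only from positive to negative. Its integral over $(0,\pi/2)$ is zero, because $\Psi$ and the first two terms vanish at $\pi/2$. All its partial integrals are thus nonnegative, and $\Psi\ge cZs^{1-r}>0$.

By Eq. (1), $V(n)/V_r(n)$ is the mean of $u^\beta S$ under the probability density proportional to $\rho_ns^{-r}$. The inequality $\Psi>0$ says that the cumulative distribution of this density strictly increases, at every interior point, when $n$ is replaced by $n+1$. The mean of a nonconstant nonincreasing function therefore strictly rises, and that of a nonconstant nondecreasing function strictly falls. This proves Theorem 1. ∎

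The bounds are explicit for integer $r$. For $r=1$, the relation $\mu=0$ and the value at $n=p+1$ determine $V_1$. To reach higher $r$, note that the coefficients $A_k=b_{k,p}B_k(n)$ obey

$$2(2k+1)(k^2-p^2)A_k+(k-1)(n^2-k^2)A_{k-1}=0,$$

and that $V_r=\sum_kA_k\binom{2j}j$ with $j=k-r$. Multiply the recursion by $\binom{2j-2}{j-1}/j$, sum over $k$, shift the index in the second term, and expand in partial fractions in $j$. For $1\le r<p$ this gives [12]

$$(r+1)\big[4p^2-(2r+1)^2\big](4V_{r+1}-V_r)=(2n^2-2p^2+3r+1)V_r+(r-1)(n^2-r^2)(4V_r-V_{r-1}).$$

We obtain

$$V_1=\frac{p\,(n^2-p^2)}{2(4p^2-1)},\qquad V_2=\frac{n^2+3p^2-7}{4(4p^2-9)}\,V_1 , \tag{8}$$

and, for $p=4$, $V_3=(n^4+17n^2+666)V_1/17160$.

For the procedure of Ref. [2] and the windows $(n,n')=(8,14)$, these formulas give

$$\alpha^{(-2)}=-0.32,\qquad\alpha^{(0)}=0.41,\qquad\alpha^{(2)}=1.45 . \tag{9}$$

The white-noise slopes between adjacent windows in this range all lie between 0.39 and 0.43. Hence *every signal with a nonincreasing spectrum has $\alpha_1>0.39$*, whichever windows between 8 and 14 enter the fit. A linear trend in the intervals is removed exactly and does not affect this bound. The two exercise means in Table I lie below it by more than 7 and 14 standard errors.

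| | intervals, $\alpha_1$ (8–14) | intervals, $\alpha_2$ (30–300) | signs, $\alpha_1$ (6–12) | signs, $\alpha_2$ (20–60) |
|---|---|---|---|---|
| rest 1 | 1.42 ± 0.35 | 0.78 ± 0.16 | 0.47 ± 0.19 | 0.17 ± 0.11 |
| rest 2 | 1.43 ± 0.30 | 0.75 ± 0.17 | 0.38 ± 0.26 | 0.15 ± 0.12 |
| **model, $g=1/4$** | **1.28** | **0.80** | **0.36** | **0.28** |
| exercise 1 | −0.04 ± 0.26 | 1.07 ± 0.18 | −0.17 ± 0.05 | 0.41 ± 0.09 |
| exercise 2 | −0.14 ± 0.17 | 1.11 ± 0.16 | −0.21 ± 0.06 | 0.41 ± 0.10 |
| **model, $g=8/5$** | **−0.18** | **1.16** | **−0.15** | **0.42** |

TABLE I. Exponents measured in Ref. [2] (mean ± standard deviation, 21 subjects), and those of the one-level model of Eqs. (14) and (15) with $q=1/100$. Model entries are slopes between the ends of each range [13].

We now turn to the attracting levels, starting with fixed levels and arbitrary nonlinear attraction. Let the walker be a stationary diffusion of finite variance in a confining potential $U$, read at unit time steps. The choice $U=\sum_iw_i|x-L^i|$ is the continuous-time form of the feedback rule of Ref. [3]. One level gives a wedge, and two levels of equal weight give a well with a flat bottom.

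A one-dimensional diffusion is reversible, so its transition operator is self-adjoint and nonnegative. The spectral theorem gives $C(j)=\int a^{|j|}d\nu(a)$, with $\nu$ a positive measure on $[0,1)$. Thus

$$S=\int\frac{1-a^2}{(1-a)^2+au^2}\,d\nu(a).$$

Here $S$ is nonincreasing and $u^2S$ is nondecreasing. By Theorem 1,

$$\alpha^{(0)}(n,n')\le\alpha(n,n')\le\alpha^{(2)}(n,n'). \tag{10}$$

For the windows $(8,14)$ this is the band from 0.41 to 1.45. It contains the rest means and excludes the exercise means, for any number, position and strength of the levels.

Next let the levels move, with linear attraction:

$$x_t=x_{t-1}-\sum_ig_i\,(x_{t-1}-L^i_t)+\eta_t . \tag{11}$$

The levels and the unit white noise $\eta$ are mutually independent, and the total gain is $g=\sum_ig_i\in(0,2)$. If the levels have spectra $S_i$, then

$$S=\frac{1+\sum_ig_i^2S_i}{g^2+(1-g)u^2}.$$

Suppose the $S_i$ are nonincreasing, as they are for random walks, for $1/f$ noise, and for levels redrawn with a fixed probability per beat. For $g\le1$, when a correction never carries the walker past its target, Theorem 1 again gives $\alpha\ge\alpha^{(0)}$. This threshold is exact. With fixed levels, $\alpha-\alpha^{(0)}$ has the sign of $1-g$ for every pair of windows and every detrending order.

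For first-order DFA we can allow nonlinear attraction and moving levels together. Let

$$x_t=f(x_{t-1},L_t,\eta_t),$$

where the $\eta_t$ are independent and identically distributed, and $L_t$ is a finite vector of levels. Each level is redrawn from its own distribution with a fixed probability per beat, independently of everything else. We assume that the stationary walk has finite variance and is the almost sure limit of walks started at a fixed point in the remote past.

**Theorem 2.** *If $f$ is nondecreasing in $x$ and in each level, then for $(\ell,p)=(1,2)$,*

$$\alpha(n,n')\ge\alpha^{(0)}(n,n')>\tfrac12\quad\text{for all } n'>n\ge3 .$$

Monotonicity in $x$ is the nonlinear form of the condition $g\le1$. It holds, for example, when the walker diffuses in the potential $\sum_iw_i|x-L_t^i|$ between beats.

To prove the theorem we first show that $C(j)$ is nonincreasing, extending an observation of Daley for scalar monotone chains [14]. Let $\bar x_j$ be $x_j$ clipped to $[-M,M]$, with $j\ge0$, and put $H(y,L)=\langle\bar x_j\,|\,x_0=y,L_0=L\rangle$. Running two walkers with the same noise and the same redraws shows that $H$ is nondecreasing in all its arguments. The Markov property, monotonicity in $y$, and stationarity give in turn

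$$\begin{aligned}\big\langle(x_0-x_{-1})\bar x_j\big\rangle&=\big\langle(x_0-x_{-1})H(x_0,L_0)\big\rangle\\&\ge\Big\langle\int_{x_{-1}}^{x_0}H(y,L_0)\,dy\Big\rangle\\&=\int dy\,\Big\langle\big[H(y,L_{-1})-H(y,L_0)\big]\mathbf 1_{\{x_{-1}>y\}}\Big\rangle .\end{aligned}\tag{12}$$

Condition on the noise, on all redraw times, and on all drawn values except the old and new values of the levels redrawn at time 0. Both $H(y,L_{-1})$ and the indicator are then nondecreasing functions of the old values, which are independent. Nondecreasing functions of independent variables have nonnegative covariance [15]. The new values are independent copies of the old ones, so the conditional mean in the last line of Eq. (12) is exactly this covariance. Letting $M\to\infty$, we obtain $C(j)-C(j+1)\ge0$.

For first-order DFA, $V(n)=\sum_{|j|<n}G_n(|j|)C(j)$, where [9]

$$G_n(j)=\frac{(n-j-1)(n-j)(n-j+1)(2n^2-9jn-3j^2-8)}{30\,n(n^2-1)} .$$

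Put $W_J(n)=\sum_{|j|\le J}G_n(|j|)/G_n(0)$. Induction on $J$ gives, for $J<n$,

$$W_J(n)=(2J+1)\,\frac{n-J-2}{n-2}\cdot\frac{n-J-1}{n-1}\cdot\frac{n-J+1}{n+1}\cdot\frac{(n-J)(n+\epsilon)}{n(n+2)}, \tag{13}$$

where $\epsilon=(J^2+J+4)/(4J+2)\le J+2$. We set $W_J(n)=0$ for $J\ge n$, so that $W_J(n)$ vanishes whenever $n\le J+2$.

For $n\ge J+2$, the first three fractions in Eq. (13) are nonnegative and nondecreasing in $n$. The logarithmic derivative of the last fraction is at least

$$\frac{J}{n(n-J)}-\frac{J}{(n+2)(n+J+2)}\ge0 .$$

Each $W_J(n)$ is therefore nondecreasing in $n$. Since $G_n(0)=V_1(n)$, summation by parts gives

$$\frac{V(n)}{V_1(n)}=\sum_{J\ge0}\big[C(J)-C(J+1)\big]W_J(n),$$

which is nondecreasing in $n$. Finally, white noise has $F^2=(n^2-4)/(15n)$, so $\alpha^{(0)}>\frac12$. ∎

Removing one of two attracting levels is thus not sufficient to explain the anticorrelations. Nor is it necessary. Take Eq. (11) with Gaussian noise and a single level that performs a Gaussian random walk with step variance $q$. With $a=1-g$, the spectrum splits as

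$$S=\frac q{u^2}+\frac{1-qa}{g^2+au^2}.$$

For $qa<1$, the second term is the spectrum of an autoregressive process with variance $v=(1-qa)/(1-a^2)$. By Eq. (3), the lag weights for $\ell=2$, which are the Fourier coefficients of $\rho_n/u^4$, are

$$\Gamma_{n,p}(j)=(-1)^j\sum_{k=p}^{n-1}b_{k,p}B_k(n)\binom{2k-4}{k-2+j}.$$

For the intervals we therefore have exactly

$$V(n)=qV_3(n)+v\sum_j\Gamma_{n,4}(j)\,a^{|j|}. \tag{14}$$

The increments have correlation $-vg^2a^{j-1}/(q+2vg)$ at lag $j\ge1$. The signs of two centered Gaussian variables with correlation $R$ have correlation $(2/\pi)\arcsin R$ [16]. Hence, for the sign series,

$$V_{\rm sign}(n)=\Gamma_{n,3}(0)-\frac4\pi\sum_{j\ge1}\Gamma_{n,3}(j)\,\arcsin\frac{vg^2a^{j-1}}{q+2vg}. \tag{15}$$

Table I shows the exponents given by these finite sums for $q=1/100$, with $g=1/4$ at rest and $g=8/5$ during exercise. With these three chosen parameters, each of the eight exponents lies within 1.1 standard deviations of both corresponding measured means. The opposite crossovers appear in the intervals and in the signs.

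At low gain the walker is almost free over a few beats and is restrained at larger scales, so $\alpha_1>\alpha_2$. At high gain it overshoots, which lowers $\alpha_1$, while the motion of the level raises $\alpha_2$. Overcorrection has previously been proposed as the origin of anticorrelations in gait [17], and crossovers of autoregressive signals were studied in Refs. [7,8].

This agreement does not establish that the autonomic reflex itself overshoots. What Theorem 1 requires is a spectrum that rises somewhere with frequency, or contains a line. Breathing or stride rhythms could supply this [5]. So could independent errors in pulse timing, which add a term proportional to $u^2$ and on their own give $\alpha_1=-0.32$ by Eq. (9). The gain should therefore be read as an effective parameter.

Two further limits apply. Our theorems concern the ensemble-averaged $F^2$, which a finite record only estimates. For nonlinear feedback with moving levels, we have proved the bound only for first-order DFA.

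In summary, we have proved sharp inequalities between the shape of the spectrum and the DFA exponent, valid at every window size and detrending order. They show that the exercise exponents lie outside the range open to diffusion among fixed levels, and to linear feedback without overshoot toward levels with nonincreasing spectra. A single moving level accounts quantitatively for both crossovers if its gain is below one at rest and above one during exercise.

---

[1] C.-K. Peng et al., Phys. Rev. E **49**, 1685 (1994); Chaos **5**, 82 (1995).

[2] R. Karasik, N. Sapir, Y. Ashkenazy, P. Ch. Ivanov, I. Dvir, P. Lavie, and S. Havlin, arXiv:cond-mat/0110554; Phys. Rev. E **66**, 062902 (2002). Values and ranges are quoted from the arXiv version.

[3] P. Ch. Ivanov, L. A. N. Amaral, A. L. Goldberger, and H. E. Stanley, Europhys. Lett. **43**, 363 (1998). Their discrete rule takes steps that do not shrink near a level. It therefore overshoots, and is not excluded by our bounds.

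[4] T. Gronwald and O. Hoos, Ann. Noninvasive Electrocardiol. **25**, e12697 (2020); B. Rogers et al., Front. Physiol. **11**, 596567 (2021).

[5] M. Molkkari, G. Angelotti, T. Emig, and E. Räsänen, Sci. Rep. **10**, 13627 (2020); arXiv:1911.04218.

[6] K. Willson et al., Physiol. Meas. **23**, 385 (2002).

[7] K. Kiyono, Phys. Rev. E **92**, 042925 (2015); arXiv:1508.02204. For large $n$, the first term of our Eq. (3) gives the low-frequency coefficient that is conjectured for all orders in Eq. (28) of that paper.

[8] M. Höll and H. Kantz, Eur. Phys. J. B **88**, 126 (2015); **88**, 327 (2015).

[9] O. Løvsletten, Phys. Rev. E **96**, 012141 (2017); arXiv:1609.09331.

[10] Y. Ashkenazy et al., Phys. Rev. Lett. **86**, 1900 (2001).

[11] G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, Providence, 1975), Secs. 2.8, 4.7 and 4.9; G. E. Andrews, R. Askey, and R. Roy, *Special Functions* (Cambridge Univ. Press, 1999).

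[12] Moment recurrences of this kind are known for related random matrix densities: T. Assiotis, B. Bedert, M. A. Gunes, and A. Soor, arXiv:2009.04752; P. J. Forrester and A. A. Rahman, arXiv:2011.07856.

[13] At $n=8,14,30,300$, Eq. (14) gives $0.6233,\ 13.98,\ 778.3,\ 3.160\times10^7$ for $g=1/4$, and $0.9492,\ 4.162,\ 65.7,\ 1.395\times10^7$ for $g=8/5$. At $n=6,12,20,60$, Eq. (15) gives $0.6315,\ 8.28,\ 52.5,\ 2616$ for $g=1/4$, and $0.4782,\ 3.10,\ 17.3,\ 1182$ for $g=8/5$.

[14] D. J. Daley, Z. Wahrscheinlichkeitstheorie verw. Geb. **10**, 305 (1968).

[15] J. D. Esary, F. Proschan, and D. W. Walkup, Ann. Math. Statist. **38**, 1466 (1967).

[16] J. H. Van Vleck and D. Middleton, Proc. IEEE **54**, 2 (1966).

[17] J. B. Dingwell and J. P. Cusumano, Gait Posture **32**, 348 (2010); see also P. Terrier, arXiv:2604.24365.
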